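\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}}

\begin{document}

\title{Random Tensors, Linearization, and Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the $\ell_p$ injective norm of a random sum of tensors of
order $r$ is governed by a linear process when $p>2\lceil r/2\rceil$:
Chevet's inequality holds for arbitrary coefficients, up to an error that
is smaller than the worst-case value of the norm by a power of the
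dimension $d$. We deduce that the type $2$ constant of the injective norm
equals $\sqrt r\,d^{1/2-1/p}$ in high dimension, up to a universal factor
and without logarithmic corrections. For matrices we obtain its exact
asymptotics for every $2<p<\infty$, which exhibit a transition at $p=4$.
This settles, in the above range, a problem of Bandeira, Gopi, Jiang,
Lucca, and Rothvoss.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

Much of the theory of random matrices with dependent entries rests on the
following fact: up to a logarithm of the dimension, the spectral norm of a
sum of matrices with random signs is no larger than if the summands were
orthogonal vectors in Hilbert space \cite{Tom74,LPP91}. The corresponding
question for tensors, which arises in the study of Gaussian chaos
\cite{Lat06}, of locally decodable codes \cite{BNR12}, and of arithmetic
progressions \cite{BG20}, is far less well understood.

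To formulate it, we identify a tensor $T\in(\R^d)^{\otimes r}$ with an
$r$-linear form on $\R^d$, and define for $2\le p<\infty$ its injective
norm
$$
  \|T\| := \sup_{x\in B}T(x),\qquad
  B:=\{x=(x_1,\ldots,x_r)\in\R^{rd}:\|x_j\|_p\le 1\mbox{ for all }j\}.
$$
Given tensors $T_1,\ldots,T_n$ and independent uniform signs
$\varepsilon_1,\ldots,\varepsilon_n$, we write
$$
  X:=\sum_{i=1}^n\varepsilon_iT_i,\qquad\quad
  \sigma^2:=\sum_{i=1}^n\|T_i\|^2.
$$
The type $2$ constant $\mathcal{C}_{r,p}(d)$ is the smallest number such
that $(\E\|X\|^2)^{1/2}\le\mathcal{C}_{r,p}(d)\,\sigma$ for all $n$ and
$T_1,\ldots,T_n$. The following estimates are known.

\begin{thm}[\cite{BGJLR24,Ade25}]
\label{thm:known}
For $r\ge 2$ and $2\le p<\infty$, we have
$$
  d^{1/2-1/p}\lesssim\mathcal{C}_{r,p}(d)\lesssim d^{1/2-1/\max(p,2r)},
$$
where the constants depend on $r$ and $p$.
\end{thm}

Bandeira, Gopi, Jiang, Lucca, and Rothvoss \cite{BGJLR24} obtained this
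result with an extra factor $\log d$ in the upper bound, which is
eliminated by an inequality of Aden-Ali \cite{Ade25}. The problem of
finding the correct order for $p<2r$ is raised in \cite{BGJLR24}, where
$d^{1/2-1/p}$ and $d^{1/2-1/\max(p,r)}$ are proposed as natural
conjectures for the power of $d$. The two predictions agree for $p\ge r$.
Even for matrices, the bounds of these papers leave a polynomial gap when
$2<p<4$.

Two kinds of methods have been brought to bear on such questions. The
first, which underlies Theorem \ref{thm:known} and goes back to
\cite{Lat06}, compares $T(x)$ with its value at a random perturbation of
$x$. It need not lose any logarithm, but it involves the derivatives of
$T$ of every order up to $r$, and these are under control only for
$p\ge 2r$. The second originates in coding theory \cite{KW04,BG20} and was
developed for tensors that come from hypergraphs. It represents $T$ by a
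very large matrix, and then appeals to matrix concentration. It reaches
further, but the logarithm of the matrix inequality is built into it.

In this paper, we use matrix representations only to control an error
term, for which there is a power of $d$ to spare. The main term turns out
to be linear, and can be computed with considerable precision. This leads
to the following result.

\begin{thm}
\label{thm:type}
Let $r\ge 2$ and $2\lceil r/2\rceil<p<\infty$.
\begin{enumerate}[(i)]
\item For all $d$ that are sufficiently large in terms of $r$ and $p$,
$$
  \tfrac12\sqrt r\,d^{1/2-1/p}\le\mathcal{C}_{r,p}(d)\le
  3\sqrt r\,d^{1/2-1/p}.
$$
\item In the matrix case $r=2$, we have for every $2<p<\infty$
$$
  \lim_{d\to\infty}\frac{\mathcal{C}_{2,p}(d)}{d^{1/2-1/p}}
  =\max\big(1,\,2^{1/2-2/p}\big).
$$
\end{enumerate}
\end{thm}

For even $r$, this confirms the common prediction of the two conjectures
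for every $p>r$, with no logarithmic factor. As far as we know, the order
of growth in $r$ and the value of the limit are new for $p\ge 2r$ as well.
For matrices the range of $p$ cannot be enlarged, since
$\mathcal{C}_{2,2}(d)$ is unbounded. For $r\ge 3$ we do not determine the
type constant when $p\le 2\lceil r/2\rceil$; in particular, the interval
$r\le p\le r+1$ for odd $r$ is not covered.

Theorem \ref{thm:type} is a consequence of a general principle, whose
simplest form is as follows. Denote by $\partial_jT(x)\in\R^d$ the
gradient of $T$ in its $j$th argument, that is, the vector that is left
when all other arguments are fixed. Let $1/p+1/p'=1$.

\begin{thm}
\label{thm:chevet}
Let $r\ge 2$ and $2\lceil r/2\rceil<p<\infty$. There exist $C,\eta>0$,
depending only on $r$ and $p$, such that for all tensors $T_1,\ldots,T_n$
$$
  (\E\|X\|^2)^{1/2}\le
  \sup_{y\in B}\sum_{j=1}^r\E\|\partial_jX(y)\|_{p'}
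  +C\,d^{1/2-1/p-\eta}\,\sigma.
$$
The same holds if the signs are replaced by standard Gaussian variables.
\end{thm}

Each of the $r$ terms in the sum is a lower bound on $\E\|X\|$. Thus a
random tensor can only come close to the worst case if this is already
witnessed by optimizing over one argument, the others being chosen in
advance. For matrices with i.i.d.\ standard Gaussian entries, the bound on
$\E\|X\|$ holds without the error term: this is the classical inequality
of Chevet \cite{Che78,Gor85}. In Theorem \ref{thm:chevet} nothing is
assumed about the covariance of the entries, and some error term is then
unavoidable.

Let us explain where the linear behavior comes from. When
$p>2\lceil r/2\rceil$, the derivatives of a bounded form up to order
$\lceil r/2\rceil$ are bounded in $\ell_q$ for some $q<2$. Each derivative
therefore consists of a few large entries and a remainder that is small in
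$\ell_2$. A form whose derivatives are small in $\ell_2$ admits an
unusually economical matrix representation, and its values can be
described by correspondingly few bits. The difficulty is that the location
of the large entries depends on the point $x$. However, these entries are
themselves bounded forms of lower order. We can thus locate them by
induction, and freeze the few coordinates that they involve. The outcome
is a partition of $B$ on whose cells both the values and the gradients of
the tensors $T_i$ are nearly constant. On each cell $X$ is affine up to a
negligible error, and there are too few cells for the choice among them to
matter.

This argument is carried out in section \ref{sec:lin}, where we prove a
localized form of Theorem \ref{thm:chevet}. Section \ref{sec:ex} contains
the examples that yield the lower bounds in Theorem \ref{thm:type}, as
well as one that shows the need for an error term in Theorem
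\ref{thm:chevet}. In section \ref{sec:grad} we analyze the linear process
and obtain the matching upper bounds.

\section{Lifting, Entropy, and Linearization}
\label{sec:lin}

This section develops the linearization principle on which our results are
based. Section \ref{sec:lift} derives two estimates for polynomials from a
matrix representation. One of them is used in section \ref{sec:entropy} to
construct partitions of $B$, and the other in section \ref{sec:linproof}
to control the error of linearization.

Unless stated otherwise, we fix from now on $r\ge 2$, $d\ge 2$, and
$$
  s:=\lceil r/2\rceil,\qquad 2s<p<\infty,\qquad
  R:=d^{1/2-1/p},\qquad \tau:=R^{-1/p}.
$$
Thus a vector in the unit ball of $\ell_p^d$ has Euclidean norm at most
$R$, and has at most $R$ coordinates of modulus at least $\tau$. The
notation $a\lesssim b$ means that $a\le Cb$. All constants $C$, and all
exponents denoted by $\eta$, depend only on $r$ and $p$. For a tensor $S$,
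we write $\|S\|_q$ for the $\ell_q$-norm of its entries. For a polynomial
$P$ on $\R^{rd}$, we write $D^lP(x)\in(\R^{rd})^{\otimes l}$ for the
tensor of its partial derivatives of order $l$, with $D^0P=P$ and
$DP=D^1P$.

\subsection{Polynomials as quadratic forms}
\label{sec:lift}

We will measure polynomials by means of the seminorms
$$
  |P|_{t,x}^2:=\sum_{l=0}^s t^{-l}\|D^lP(x)\|_2^2.
$$
The point of the following lemma is that it applies to polynomials of
degree $2s$, although only $s$ derivatives appear. The device of passing
to a large tensor power of $x$ is due in essence to Kerenidis and de Wolf
\cite{KW04}; see also \cite{BG20,WEM19}. The computation of the second
moment follows that of the variance of a $U$-statistic \cite{Hoe48}.

\begin{lem}
\label{lem:lift}
Let $t\ge R^{-2}$. There exist $M\ge 2$ with $\log M\lesssim tR^2\log d$
and unit vectors $(\psi_x)_{x\in B}$ in $\R^M$ with the following
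property. For every polynomial $P$ of degree at most $2s$, there is a
symmetric matrix $H_P$ such that for all $x\in B$
$$
  \langle\psi_x,H_P\psi_x\rangle=P(x),\qquad\quad
  \|H_P\psi_x\|_2\lesssim|P|_{t,x}.
$$
\end{lem}

\begin{proof}
Let $\rho:=\sqrt r\,R$ and $m:=\lceil t\rho^2\rceil$, so that
$\|x\|_2\le\rho$ on $B$ and $s\le m\lesssim tR^2$. We write the elements of
$V:=\R\times\R^{rd}\times\R$ as $v=(v_0,v',v_*)$. Define the unit vectors
$$
  u_x:=\frac{1}{\sqrt2}\bigg(1,\frac{x}{\rho},
  \sqrt{1-\frac{\|x\|_2^2}{\rho^2}}\bigg)\in V,\qquad\quad
  \psi_x:=u_x^{\otimes m}\in V^{\otimes m}.
$$
The dimension $M=(rd+2)^m$ is as claimed.

The function $F(v):=(\sqrt2\,v_0)^{2s}P(\rho v'/v_0)$ is a homogeneous
polynomial of degree $2s$ with $F(u_x)=P(x)$. Let $Q\in V^{\otimes 2s}$ be
the symmetric tensor such that $F(v)=\langle Q,v^{\otimes 2s}\rangle$. We
may view $Q$ as a symmetric operator on $V^{\otimes s}$. For
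$S\subseteq[m]$ with $|S|=s$, let $Q^S$ act on $V^{\otimes m}$ as $Q$ on
the factors in $S$ and as the identity on the others. We define $H_P$ to be
the average of $Q^S$ over all such $S$. Clearly
$\langle\psi_x,H_P\psi_x\rangle=P(x)$.

Now fix $x\in B$, and let $Q_j\in V^{\otimes j}$ be the contraction of $Q$
with $2s-j$ copies of $u_x$. The vector $Q^S\psi_x$ consists of $Q_s$ in
the factors $S$ and of $u_x$ in every other factor. Consequently
$\langle Q^S\psi_x,Q^{S'}\psi_x\rangle=\|Q_{|S\cap S'|}\|_2^2$. For
independent uniform $S,S'$, the probability that $|S\cap S'|\ge j$ is at
most $\binom{s}{j}(s/m)^j$. Thus
\begin{equation}
\label{eq:ustat}
  \|H_P\psi_x\|_2^2\lesssim\sum_{j=0}^s m^{-j}\|Q_j\|_2^2.
\end{equation}
To estimate $Q_j$, let $Lh:=\sqrt2(\rho h'-h_0x)$. This linear map from
$V$ to $\R^{rd}$ has operator norm at most $2\rho$, and Taylor's formula
gives
$$
  F(u_x+h)=\sum_{l=0}^{2s}\frac{1}{l!}\,(1+\sqrt2\,h_0)^{2s-l}
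  \langle D^lP(x),(Lh)^{\otimes l}\rangle.
$$
The part of degree $j$ in $h$ of the left-hand side is
$\binom{2s}{j}\langle Q_j,h^{\otimes j}\rangle$. Therefore $Q_j$ is a
linear combination, with coefficients depending only on $s$, of the
symmetrizations of the tensors
$(1,0,0)^{\otimes(j-l)}\otimes(L^*)^{\otimes l}D^lP(x)$ for $l\le j$. This
yields $\|Q_j\|_2\lesssim\sum_{l\le j}\rho^l\|D^lP(x)\|_2$. We conclude by
substituting into \eqref{eq:ustat}, as $m^{-j}\rho^{2l}\le t^{-l}$ for
$l\le j$.
\end{proof}

Our first application concerns random sums. Lemma \ref{lem:lift} says
nothing about the spectral norm of $H_P$, but this is easily remedied by a
change of weight.

\begin{lem}
\label{lem:width}
Let $A\subseteq B$ be nonempty, let $t\ge R^{-2}$, and let
$P_1,\ldots,P_n$ be polynomials of degree at most $2s$. Then
$$
  \E\bigg[\sup_{x\in A}\sum_{i=1}^n\varepsilon_iP_i(x)\bigg]\lesssim
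  R\sqrt{t\log d}\;\sup_{x\in A}
  \bigg[\sum_{i=1}^n|P_i|_{t,x}^2\bigg]^{1/2}.
$$
\end{lem}

\begin{proof}
Let $H_i:=H_{P_i}$, $\Sigma:=\sum_iH_i^2$, and
$v:=\sup_{x\in A}\langle\psi_x,\Sigma\psi_x\rangle$. We may assume $v>0$.
The matrix $W:=(I+\Sigma/v)^{-1/2}$ satisfies $\|W^{-1}\psi_x\|_2^2\le 2$
for $x\in A$, so
$$
  \sup_{x\in A}\sum_i\varepsilon_iP_i(x)\le
  2\,\bigg\|\sum_i\varepsilon_iWH_iW\bigg\|_{\rm op}.
$$
As $W^2\preceq I$, we have
$\sum_i(WH_iW)^2\preceq W\Sigma W\preceq vI$. The matrix Khintchine
inequality \cite[Theorem 4.1.1]{Tro15} states that
$$
  \E\bigg\|\sum_i\varepsilon_iG_i\bigg\|_{\rm op}\le
  \sqrt{2\log(2M)}\,\bigg\|\sum_iG_i^2\bigg\|_{\rm op}^{1/2}
$$
for symmetric $M\times M$ matrices $G_i$. The expected supremum is thus at
most $\sqrt{8v\log(2M)}$, and Lemma \ref{lem:lift} bounds both $v$ and
$M$.
\end{proof}

Our second application is a covering estimate. Its proof is the matrix
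multiplicative weights argument \cite{TRW05}, as it is used to describe a
quantum state by a short list of measurements \cite{Aar05,ACHKN18}. By the
oscillation of a function $f$ on a set $A$ we mean
$\sup_{x,y\in A}|f(x)-f(y)|$.

\begin{lem}
\label{lem:cover}
Let $A\subseteq B$, $t\ge R^{-2}$, and $0<\kappa\le 1$. Let
$P_1,\ldots,P_N$ be polynomials of degree at most $2s$ such that
$|P_k|_{t,x}\lesssim 1$ for all $k$ and $x\in A$. Then there is a
partition $\mathcal{A}$ of $A$ with
$$
  \log|\mathcal{A}|\lesssim\kappa^{-4}\,tR^2\log d\,\log(2N)
$$
such that every $P_k$ has oscillation $\lesssim\kappa$ on every cell.
\end{lem}

\begin{proof}
Let $\varphi(a):=\max(-1,\min(a,1))$ and $G_k:=\varphi(\kappa H_{P_k})$.
Then $\|G_k\|_{\rm op}\le 1$. As $|a-\varphi(a)|\le a^2$, we have for
$x\in A$
\begin{equation}
\label{eq:clip}
  |P_k(x)-\kappa^{-1}\langle\psi_x,G_k\psi_x\rangle|\le
  \kappa\|H_{P_k}\psi_x\|_2^2\lesssim\kappa.
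\end{equation}
Set $\lambda:=\kappa^2$ and $\varrho(S):=e^{\lambda S}/\Tr e^{\lambda S}$.
Given $x\in A$, we run the following procedure starting from $S=0$. As
long as there exists $G\in\{\pm G_1,\ldots,\pm G_N\}$ with
$$
  \langle\psi_x,G\psi_x\rangle>\Tr[G\varrho(S)]+\lambda,
$$
we replace $S$ by $S+G$. To bound the number of steps, consider
$$
  \Phi(S):=\log\Tr e^{\lambda S}-\lambda\langle\psi_x,S\psi_x\rangle.
$$
This function is nonnegative, and $\Phi(0)=\log M$. The Golden--Thompson
inequality and Hoeffding's lemma give
$$
  \log\Tr e^{\lambda(S+G)}-\log\Tr e^{\lambda S}\le
  \log\Tr[e^{\lambda G}\varrho(S)]\le
  \lambda\Tr[G\varrho(S)]+\frac{\lambda^2}{2}.
$$
Every step therefore decreases $\Phi$ by at least $\lambda^2/2$, and the
procedure stops after at most $K:=2\kappa^{-4}\log M$ steps.

We partition $A$ according to the final matrix $S$, for which there are at
most $(2N+1)^K$ possibilities. On the cell labeled by $S$, each
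$\langle\psi_x,G_k\psi_x\rangle$ lies within $\kappa^2$ of
$\Tr[G_k\varrho(S)]$. The conclusion now follows from \eqref{eq:clip}.
\end{proof}

\subsection{The entropy of bounded forms}
\label{sec:entropy}

So far the $\ell_p$ geometry has entered only through the radius $R$. To
exploit it further, we need a class of polynomials that contains the
tensors and is closed under differentiation.

\begin{defn}
A \emph{form of order $k$}, where $0\le k\le r$, is a function $f$ of
$x=(x_1,\ldots,x_r)$ that is multilinear in $k$ of the arguments and does
not depend on the others. Its norm is $\|f\|:=\sup_{x\in B}|f(x)|$.
\end{defn}

Differentiating a form in a coordinate of one of its $k$ arguments amounts
to substituting a basis vector for that argument. A nonzero partial
derivative of $f$ is therefore a form of lower order and of norm at most
$\|f\|$. By changing one argument at a time, we also have
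\begin{equation}
\label{eq:lip}
  |f(x)-f(y)|\lesssim\|f\|\max_j\|x_j-y_j\|_p
  \quad\mbox{for }x,y\in 2B.
\end{equation}
The size of the derivatives is controlled by the multilinear
Hardy--Littlewood inequality. (For $l=1$ it is just the duality between
$\ell_p$ and $\ell_{p'}$.)

\begin{lem}[\cite{HL34,Pra81}]
\label{lem:hl}
Let $l\ge 1$, $p\ge 2l$, and $1/q_l:=1/2+1/(2l)-1/p$. Every $l$-linear form
$S$ on $\ell_p^d$ of norm at most one satisfies $\|S\|_{q_l}\le C_{l,p}$,
where the constant does not depend on $d$.
\end{lem}

Let $q:=q_s$ and $\theta:=1-q/2$. Our assumption $p>2s$ ensures that
$1<q<2$, so that $0<\theta<1/2$. For $x\in 2B$, the tensor $D^lf(x)$
consists of $r^l$ blocks, each of which is an $l$-linear form on
$\ell_p^d$ of norm at most $2^r\|f\|$. As $q_l\le q$ for $l\le s$, we
obtain
\begin{equation}
\label{eq:hl}
  \|D^lf(x)\|_2\le\|D^lf(x)\|_q\lesssim\|f\|
  \quad\mbox{for }1\le l\le s,~x\in 2B.
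\end{equation}
We will combine this with the elementary inequality
\begin{equation}
\label{eq:holder}
  \|S\|_2\le\|S\|_q^{1-\theta}\|S\|_\infty^\theta.
\end{equation}

In view of \eqref{eq:hl}, Lemma \ref{lem:cover} applies to any family of
bounded forms with $t=1$. It then yields a partition of entropy roughly
$R^2$ at constant accuracy, which is of no use for our purposes. The key
fact is that the entropy and the accuracy can be improved simultaneously
by a power of $d$.

\begin{prop}
\label{prop:entropy}
There exists $\eta>0$ with the following property. For any family
$\mathcal{F}$ of $N\ge 1$ forms of norm at most one, there is a partition
$\mathcal{A}$ of $B$ with
$$
  \log|\mathcal{A}|\lesssim R^2d^{-\eta}\log(2N)
$$
such that every $f\in\mathcal{F}$ has oscillation $\lesssim d^{-\eta}$ on
every cell.
\end{prop}

\begin{proof}
We prove the statement for forms of order at most $k$ by induction on $k$.
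For $k=0$ the trivial partition will do. Let $1\le k\le r$, and suppose
that the statement holds for $k-1$ with exponent $\eta'$. Fix $\alpha>0$,
depending only on $r$ and $p$, so small that $\delta:=d^{-\alpha}$
satisfies
$$
  \delta\ge d^{-\eta'},\qquad\quad\delta^2\ge\tau.
$$

\textbf{Step 1.} We first locate the large derivatives. Let
$\mathcal{F}'$ consist of all partial derivatives of orders $1,\ldots,s$
of the members of $\mathcal{F}$. These are at most $Ns(rd)^s$ forms of
order at most $k-1$ and norm at most one. The induction hypothesis yields
a partition of $B$ on whose cells they have oscillation $\lesssim\delta$.

We refine this partition according to the vector that is obtained by
rounding each coordinate of $x$ toward zero to a multiple of $\tau$. The
rounded vector has at most $R$ nonzero coordinates in each of its $r$
blocks, so it takes at most $(1+2d/\tau)^{rR}$ values. The cells of the
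resulting partition $\mathcal{A}'$ have $\ell_\infty$-diameter at most
$2\tau$, and
$$
  \log|\mathcal{A}'|\lesssim(R^2d^{-\eta'}+R)\log d\,\log(2N).
$$

\textbf{Step 2.} Next, we freeze the influential coordinates. Fix
$A\in\mathcal{A}'$, a point $y\in A$, and $f\in\mathcal{F}$. Let
$I\subseteq[rd]$ be the set of coordinates that occur as an index of some
entry of modulus greater than $\delta$ of one of the tensors
$Df(y),\ldots,D^sf(y)$. By \eqref{eq:hl}, we have $|I|\lesssim\delta^{-2}$.
Denote by $x^I$ the point that agrees with $y$ on $I$ and with $x$
elsewhere, and define the polynomial
$$
  P_f(x):=f(x^I).
$$
For $x\in A$, we have $x^I\in 2B$ and
$$
  \max_j\|x^I_j-x_j\|_p\le 2\tau|I|^{1/p}\lesssim\tau/\delta\le\delta.
$$
Thus \eqref{eq:lip} gives $|P_f(x)-f(x)|\lesssim\delta$, and in particular
$|P_f(x)|\lesssim 1$.

Now consider an entry of $D^lP_f(x)$, where $1\le l\le s$ and $x\in A$. It
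vanishes if one of its indices lies in $I$. Otherwise it equals $g(x^I)$,
where $g\in\mathcal{F}'$ is the corresponding derivative of $f$, and
$|g(y)|\le\delta$ by the definition of $I$. In that case
$$
  |g(x^I)|\le|g(x^I)-g(x)|+|g(x)-g(y)|+|g(y)|\lesssim\delta.
$$
Hence $\|D^lP_f(x)\|_\infty\lesssim\delta$, while
$\|D^lP_f(x)\|_q\le\|D^lf(x^I)\|_q\lesssim 1$. By \eqref{eq:holder},
$$
  \|D^lP_f(x)\|_2\lesssim\delta^\theta
  \quad\mbox{for }1\le l\le s,~x\in A.
$$

\textbf{Step 3.} We can now afford a small value of $t$. Let
$t:=\delta^{2\theta/s}$, and note that $1\ge t\ge\delta^2\ge R^{-2}$. By
the previous step, $|P_f|_{t,x}\lesssim 1$ for all $f\in\mathcal{F}$ and
$x\in A$. We apply Lemma \ref{lem:cover} with $\kappa=t^{1/8}$ to these
polynomials, separately in each cell $A\in\mathcal{A}'$. This produces a
partition $\mathcal{A}$ of $B$ with
$$
  \log|\mathcal{A}|\lesssim
  R^2\,(d^{-\eta'}+R^{-1}+t^{1/2})\log d\,\log(2N),
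$$
on whose cells every $f\in\mathcal{F}$ has oscillation
$\lesssim\delta+t^{1/8}$. As $R^{-1}$, $\delta$, and $t$ are fixed negative
powers of $d$, the statement holds for $k$ with a sufficiently small
$\eta>0$.
\end{proof}

\subsection{Linearization}
\label{sec:linproof}

We are now ready to prove the main result of this section. The strategy of
replacing a function by an affine one on regions where its gradient is
nearly constant is familiar from the theory of nonlinear large deviations
\cite{CD16}.

\begin{thm}
\label{thm:lin}
There exists $\eta>0$ with the following property. For any tensors
$T_1,\ldots,T_n$, there are a nonempty compact set $A\subseteq B$ and a
point $y\in B$ such that
\begin{equation}
\label{eq:gradconst}
  \sup_{x\in A}\sum_{i=1}^n\|DT_i(x)-DT_i(y)\|_2^2\lesssim
  d^{-2\eta}\sigma^2
\end{equation}
and
\begin{equation}
\label{eq:lin}
  (\E\|X\|^2)^{1/2}\le
  \E\bigg[\sup_{x\in A}\langle DX(y),x\rangle\bigg]+CRd^{-\eta}\sigma.
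\end{equation}
\end{thm}

\begin{proof}
We may assume that $\sigma=1$ and that all $T_i$ are nonzero.

\textbf{Step 1.} We begin by removing the dependence on $n$. The tensor
$\sum_iT_i\otimes T_i$ is a convex combination of the tensors
$T_i\otimes T_i/\|T_i\|^2$. By Carath\'eodory's theorem, it is also a
convex combination of $U_1\otimes U_1,\ldots,U_N\otimes U_N$, where
$\|U_k\|=1$ and $N\le d^{2r}+1$. Therefore
\begin{equation}
\label{eq:cara}
  \sum_{i=1}^n\Lambda(T_i)\le\max_{k\le N}\Lambda(U_k)
\end{equation}
for every quadratic form $\Lambda$ on $(\R^d)^{\otimes r}$.

\textbf{Step 2.} Let $\eta_0$ be the exponent in Proposition
\ref{prop:entropy}. Apply that result to the family that consists of the
$U_k$ and of their first partial derivatives, and choose a point $y$ in
each cell. Then subdivide the cell of $y$ by applying Proposition
\ref{prop:entropy} once more, this time to the linear forms
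$x\mapsto\langle\partial_jU_k(y),x_j\rangle$, which have norm at most one.
We obtain a partition $\mathcal{A}$ of $B$ into nonempty sets with
\begin{equation}
\label{eq:cells}
  \log|\mathcal{A}|\lesssim R^2d^{-\eta_0}\log d.
\end{equation}
Fix $A\in\mathcal{A}$ and $z\in A$, and let $y=y_A$ be the point chosen in
the first-stage cell that contains $A$. For any tensor $T$, define
$$
  P_T(x):=T(x)-T(z)-\langle DT(y),x-z\rangle,
$$
which depends linearly on $T$. Let $\delta:=d^{-\theta\eta_0}$ and
$x\in A$. By construction, both $|P_{U_k}(x)|$ and
$\|DU_k(x)-DU_k(y)\|_\infty$ are $\lesssim d^{-\eta_0}$. Using
\eqref{eq:hl} and \eqref{eq:holder}, we get
$$
  |P_{U_k}(x)|\lesssim\delta,\qquad
  \|DP_{U_k}(x)\|_2\lesssim\delta,\qquad
  \|D^lP_{U_k}(x)\|_2\lesssim 1\quad(2\le l\le s).
$$
The second bound and \eqref{eq:cara} give
\begin{equation}
\label{eq:gradcell}
  \sum_i\|DT_i(x)-DT_i(y_A)\|_2^2\lesssim\delta^2.
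\end{equation}

\textbf{Step 3.} This time we choose a large value of $t$, namely
$t:=1/\delta$. The three bounds above yield
$|P_{U_k}|_{t,x}\lesssim\delta$, so that
$\sum_i|P_{T_i}|_{t,x}^2\lesssim\delta^2$ for $x\in A$ by \eqref{eq:cara}.
Now write
$$
  X(x)=\langle DX(y_A),x\rangle+
  \big\{X(z)-\langle DX(y_A),z\rangle\big\}+
  \sum_i\varepsilon_iP_{T_i}(x).
$$
The term in braces does not depend on $x$ and has mean zero. By Lemma
\ref{lem:width}, the variable $Z_A:=\sup_{x\in A}X(x)$ therefore satisfies
\begin{equation}
\label{eq:onecell}
  \E Z_A\le\E\bigg[\sup_{x\in A}\langle DX(y_A),x\rangle\bigg]
  +CR\sqrt{\delta\log d}.
\end{equation}

\textbf{Step 4.} As $\sum_iT_i(x)^2\le 1$ on $B$, the concentration
inequality for suprema of Rademacher sums \cite[Theorem 6.7]{BLM13} gives
$\mathbf{P}[Z_A>\E Z_A+u]\le e^{-u^2/8}$ for $u\ge 0$. By a union bound,
$$
  \E\bigg[\max_{A\in\mathcal{A}}(Z_A-\E Z_A)_+^2\bigg]\le
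  8(1+\log|\mathcal{A}|).
$$
Since $\|X\|=\max_AZ_A$ and $\E Z_A\ge 0$, it follows that
$$
  (\E\|X\|^2)^{1/2}\le\max_{A\in\mathcal{A}}\E Z_A+
  \sqrt{8(1+\log|\mathcal{A}|)}.
$$
Take the closure of a cell that attains the maximum. The conclusion follows
from \eqref{eq:cells}, \eqref{eq:gradcell}, and \eqref{eq:onecell} with
$\eta=\min(\theta\eta_0/4,\,1/2-1/p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chevet}]
Enlarge $A$ to $B$ in \eqref{eq:lin}, and note that
$$
  \sup_{x\in B}\langle DX(y),x\rangle=
  \sum_{j=1}^r\|\partial_jX(y)\|_{p'}.
$$
Apart from their mean being zero, the signs were used only through the
matrix Khintchine inequality and the concentration inequality in Step 4.
Both remain valid for standard Gaussian variables. (The case $d=1$ is
trivial.)
\end{proof}

\section{Examples}
\label{sec:ex}

The tensors $T_i=e_i\otimes e_1\otimes\cdots\otimes e_1$, $i\le d$, show
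that $\mathcal{C}_{r,p}(d)\ge R$. In this example a single argument records
the signs, and only one of the $r$ terms in Theorem \ref{thm:chevet} is of
the order $R\sigma$. We first describe two ways of making several terms
contribute, and then turn to a situation in which the linear terms do not
tell the whole story. Here and below, $o(1)$ denotes a quantity that tends
to zero as $d\to\infty$ for fixed $r$ and $p$, uniformly in all other data.

\subsection{Majority tensors}

If all the arguments record the same signs, then any one of them can be
used to read off $\varepsilon_i$. The following construction combines these
$r$ readings into a tensor of norm at most one.

\begin{prop}
\label{prop:maj}
We have
$$
  \liminf_{d\to\infty}\frac{\mathcal{C}_{r,p}(d)}{R}\ge
  \E|\varepsilon_1+\cdots+\varepsilon_r|\ge\sqrt{r/3}.
$$
\end{prop}

\begin{proof}
Let $\mu_r:=\E|\varepsilon_1+\cdots+\varepsilon_r|$. The bound
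$\mu_r\ge\sqrt{r/3}$ follows from H\"older's inequality, as the second and
fourth moments of the sum are $r$ and at most $3r^2$. If $r$ is even, then
$\mu_r=\mu_{r-1}$, and tensoring with $e_1$ embeds the tensors of order
$r-1$ isometrically into those of order $r$. It therefore suffices to give
the construction for odd $r\ge 1$ and $p\ge r$.

Expand the majority function on $\{-1,1\}^r$ as
$$
  \mathop{\mathrm{sign}}(\zeta_1+\cdots+\zeta_r)=
  \sum_{S\subseteq[r]}c_S\prod_{j\in S}\zeta_j.
$$
Then $c_S=0$ when $|S|$ is even, and $\sum_jc_{\{j\}}=\mu_r$. For
$u,v\in\R^r$, let
$$
  G(u,v):=\sum_{S\subseteq[r]}c_S\prod_{j\in S}u_j\prod_{j\notin S}v_j.
$$
This function is linear in each pair $(u_j,v_j)$, and equals
$v_1\cdots v_r\mathop{\mathrm{sign}}(\sum_ju_jv_j)$ when all its variables
are signs. Thus $|G(u,v)|\le\prod_j\max(|u_j|,|v_j|)$. Define for $i\le d$
$$
  T_i(x):=\frac1d\sum_{a\ne i}
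  G\big((x_{j,i})_{j\le r},(d^{1/p}x_{j,a})_{j\le r}\big).
$$
As $p\ge r$, H\"older's inequality gives
$$
  |T_i(x)|\le\prod_{j=1}^r\bigg[\frac1d\sum_{a\ne i}
  \big(|x_{j,i}|^p+d\,|x_{j,a}|^p\big)\bigg]^{1/p}\le
  \prod_{j=1}^r\|x_j\|_p,
$$
so that $\sigma\le\sqrt d$. Now evaluate $X$ at
$x_1=\cdots=x_r=d^{-1/p}(\varepsilon_1,\ldots,\varepsilon_d)$. Whenever
$c_S\ne 0$, the set $S$ has odd size and its complement has even size.
Therefore
$$
  \|X\|\ge X(x)=(d-1)\sum_Sc_S\,d^{-|S|/p}=(\mu_r+o(1))\,d^{1-1/p}.
$$
Dividing by $\sqrt d$ yields the claim.
\end{proof}

\subsection{A row and a column}

For matrices, Proposition \ref{prop:maj} does not improve on the bound
$\mathcal{C}_{2,p}(d)\ge R$. We can instead let the two arguments record
independent signs. Each argument must then reserve part of its mass to
serve as a reference for the other, which is worth the cost precisely when
$p>4$.

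\begin{prop}
\label{prop:cross}
We have $\mathcal{C}_{2,p}(d)\ge 2^{1/2-2/p}(d-1)^{1/2-1/p}$.
\end{prop}

\begin{proof}
Consider the matrices $e_i\otimes e_d$ and $e_d\otimes e_i$ for $i<d$, with
signs $\varepsilon_i$ and $\varepsilon_i'$, respectively. Then
$\sigma^2=2(d-1)$. At the point
$$
  x_1=2^{-1/p}\big((d-1)^{-1/p}\varepsilon,\,1\big),\qquad
  x_2=2^{-1/p}\big((d-1)^{-1/p}\varepsilon',\,1\big)
$$
of $B$, we have $X(x)=2^{1-2/p}(d-1)^{1-1/p}$.
\end{proof}

\subsection{A counterexample}

It is natural to wonder whether the error term in Theorem \ref{thm:chevet}
could be dropped at the expense of a constant factor. The following
standard example, which is based on the Hadamard code, shows that this is
not possible even for matrices. In this section we allow any
$2\le p<\infty$.

\begin{lem}
\label{lem:had}
Let $r=2$ and $d=2^n$. There exist $T_1,\ldots,T_n$ of norm one such that
$\|X\|=n$ for every choice of signs, while
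$$
  \sup_{y\in B}\sum_{j=1}^2\E\|\partial_jX(y)\|_{p'}\le 2\sqrt n.
$$
\end{lem}

\begin{proof}
Index the coordinates by $\mathbb{F}_2^n$, let $\Pi_i$ be the permutation
matrix of translation by the $i$th basis vector, and set
$T_i:=R^{-2}\Pi_i$. Then $\|T_i\|\le 1$ by Cauchy--Schwarz. The vector
$\chi$ with coordinates $\chi_a=d^{-1/p}\prod_i\varepsilon_i^{a_i}$
satisfies $\|\chi\|_p=1$, $\|\chi\|_2=R$, and
$\Pi_i\chi=\varepsilon_i\chi$. Thus $T_i(\chi,\chi)=\varepsilon_i$, which
shows that $\|T_i\|=1$ and $\|X\|=n$. On the other hand, the matrix $X$ is
symmetric, and
$\E\|Xv\|_{p'}\le R\,(\E\|Xv\|_2^2)^{1/2}\le\sqrt n$ whenever
$\|v\|_p\le 1$.
\end{proof}

When $p>2$, the discrepancy is easily absorbed by the error term. When
$p=2$, the same example gives $\mathcal{C}_{2,2}(d)\ge\sqrt{\log_2d}$ for
$d$ a power of two, and shows that Theorems \ref{thm:type} and
\ref{thm:chevet} both fail at the endpoint $p=r=2$.

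\section{Gradients and Type Constants}
\label{sec:grad}

As $\E\|\partial_jX(y)\|_{p'}\le R\,\E\|\partial_jX(y)\|_2\le R\sigma$,
Theorem \ref{thm:chevet} already implies that
$\mathcal{C}_{r,p}(d)\le(r+o(1))R$. This has the correct order in $d$, but
it treats the $r$ gradients as though they were unrelated. In this section
we show that they compete with each other, and that this accounts for the
behavior found in section \ref{sec:ex}.

\subsection{A disjointness principle}

For $y\in B$, define
$$
  J_j:=\{a\in[d]:|y_{j,a}|>\tau\},
$$
so that $|J_j|\le R$. These sets do not depend on the tensor, and they are
too small to contribute to the linear process. The following lemma states
that outside them, the gradient may be replaced by a vector whose support
is disjoint from that of the point where it is evaluated. We write
$\one_Iv$ for the vector $v$ with the coordinates outside $I$ set to zero.

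\begin{lem}
\label{lem:disj}
For every $y\in B$ and tensor $T$, there exist
$I_1,\ldots,I_r\subseteq[d]$ such that the vectors
$y_j':=\one_{I_j^c}y_j$ and $h_j:=\one_{I_j}\partial_jT(y')$ satisfy
$$
  \|\one_{J_j^c}\partial_jT(y)-h_j\|_2\le o(1)\,\|T\|
  \quad\mbox{for }1\le j\le r.
$$
\end{lem}

\begin{proof}
Assume $\|T\|=1$, and let $\delta:=\sqrt\tau$. The vector
$v_j:=\partial_jT(y)$ satisfies $\|v_j\|_2\le\|v_j\|_{p'}\le 1$. Choose
$$
  I_j:=\{a\notin J_j:|v_{j,a}|>\delta\}.
$$
Then $|I_j|\le\delta^{-2}$, so that
$\|y_j-y_j'\|_p\le\tau\delta^{-2/p}\le\delta$. Changing one argument at a
time gives $\|v_j-\partial_jT(y')\|_{p'}\le r\delta$, and therefore
$\|\one_{I_j}v_j-h_j\|_2\le r\delta$. The coordinates of $v_j$ outside
$I_j\cup J_j$ are bounded by $\delta$, so their $\ell_2$-norm is at most
$\delta^{1-p'/2}$. As $p'<2$, both errors are $o(1)$.
\end{proof}

In the setting of Lemma \ref{lem:disj}, we define $w_j:=h_j/\|h_j\|_2$,
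with $w_j:=0$ if $h_j=0$. Then $w_j$ and $y_j'$ have disjoint supports, and
\begin{equation}
\label{eq:w}
  \|w_j\|_p\le 1,\qquad\quad
  \langle\partial_jT(y'),w_j\rangle=\|h_j\|_2.
\end{equation}
Both upper bounds in Theorem \ref{thm:type} will be obtained by evaluating
$T$ at linear combinations of $y_j'$ and $w_j$.

\subsection{Tensors of arbitrary order}

Disjointness allows us to perturb all arguments at once at little cost in
norm. The gradients then appear as Fourier coefficients of a bounded
function, just as they did in Proposition \ref{prop:maj}.

\begin{lem}
\label{lem:parseval}
In the setting of Lemma \ref{lem:disj}, we have
$$
  \sum_{j=1}^r\|h_j\|_2^2\le(er)^{2/p}\|T\|^2.
$$
\end{lem}

\begin{proof}
Let $\alpha:=r^{-1/p}$, and define for $\zeta\in\{-1,1\}^r$
$$
  F(\zeta):=T(y_1'+\alpha\zeta_1w_1,\ldots,y_r'+\alpha\zeta_rw_r).
$$
By disjointness, $|F|\le(1+\alpha^p)^{r/p}\|T\|\le e^{1/p}\|T\|$. By
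\eqref{eq:w}, the coefficient of $\zeta_j$ in the Fourier expansion of $F$
is $\alpha\|h_j\|_2$. Now apply Bessel's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:type}(i)]
The lower bound follows from Proposition \ref{prop:maj}. For the upper
bound, fix $y\in B$. A vector $v$ with at most $k$ nonzero coordinates
satisfies $\|v\|_{p'}\le k^{1/2-1/p}\|v\|_2$. Therefore
$\E\|\one_{J_j}\partial_jX(y)\|_{p'}\le R^{1/2}\sigma$, while
\begin{align*}
  \sum_{j=1}^r\E\|\one_{J_j^c}\partial_jX(y)\|_{p'}
  &\le R\sqrt r\,\bigg[\sum_{i=1}^n\sum_{j=1}^r
  \|\one_{J_j^c}\partial_jT_i(y)\|_2^2\bigg]^{1/2}\\
  &\le R\sqrt r\,\big((er)^{1/p}+o(1)\big)\,\sigma
\end{align*}
by Cauchy--Schwarz and Lemmas \ref{lem:disj} and \ref{lem:parseval}.
Theorem \ref{thm:chevet} now yields
$$
  \limsup_{d\to\infty}\frac{\mathcal{C}_{r,p}(d)}{R}\le(er)^{1/p}\sqrt r.
$$
As $p>r\ge 2$, we have $(er)^{1/p}\le(er)^{1/r}\le\sqrt{2e}<3$.
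\end{proof}

\subsection{Matrices}

To obtain the exact constant, we must also account for the tradeoff that
appeared in Proposition \ref{prop:cross}: mass that serves as a reference
is not available for recording signs. This information is lost in Theorem
\ref{thm:chevet}, where $x$ ranges over all of $B$, but it is retained by
Theorem \ref{thm:lin}. We first replace Lemma \ref{lem:parseval} by an
estimate that keeps track of the norms of the $y_j$.

\begin{lem}
\label{lem:two}
Let $r=2$ and $a_j:=\|y_j\|_p$. In the setting of Lemma \ref{lem:disj}, we
have for all $\lambda_1,\lambda_2\ge 0$
$$
  \lambda_1\|h_1\|_2+\lambda_2\|h_2\|_2\le
  \|T\|\,\|(a_2\lambda_1,a_1\lambda_2)\|_{p/2}.
$$
\end{lem}

\begin{proof}
Let $v_j:=y_j'/a_j$, with $v_j:=0$ if $a_j=0$, and let
$\alpha:=\sqrt{a_2\lambda_1}$ and $\beta:=\sqrt{a_1\lambda_2}$. By
\eqref{eq:w}, the left-hand side equals
$$
  \alpha^2T(w_1,v_2)+\beta^2T(v_1,w_2)=
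  \frac12\sum_{\zeta=\pm1}
  T(\alpha w_1+\zeta\beta v_1,\,\alpha v_2+\zeta\beta w_2).
$$
By disjointness, each argument of $T$ has $\ell_p$-norm at most
$(\alpha^p+\beta^p)^{1/p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:type}(ii)]
The lower bound follows from $\mathcal{C}_{2,p}(d)\ge R$ and Proposition
\ref{prop:cross}. For the upper bound, assume $\sigma=1$, and let $A$ and
$y$ be as in Theorem \ref{thm:lin}. For each choice of signs, let
$x=x(\varepsilon)\in A$ maximize $\langle DX(y),x\rangle$. Define
$$
  \bar x:=\E[x],\qquad
  \xi_i=(\xi_{i1},\xi_{i2}):=\E[\varepsilon_ix],\qquad
  a_j:=\|\bar x_j\|_p,\qquad b_j:=(1-a_j^p)^{1/p}.
$$
Then \eqref{eq:lin} reads
\begin{equation}
\label{eq:start}
  (\E\|X\|^2)^{1/2}\le\sum_i\langle DT_i(y),\xi_i\rangle+o(1)R.
\end{equation}

\textbf{Step 1.} We first quantify the tradeoff between $\bar x$ and the
$\xi_i$. Let $u_j\in\R^d$ have coordinates
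$u_{j,c}:=(\sum_i\xi_{ij,c}^2)^{1/2}$. Bessel's inequality gives
$\bar x_{j,c}^2+u_{j,c}^2\le\E[x_{j,c}^2]$. As $p\ge 2$, it follows that
$|\bar x_{j,c}|^p+u_{j,c}^p\le\E|x_{j,c}|^p$, and thus
$\|u_j\|_p\le b_j$. Let $J_1,J_2$ be the sets of large coordinates
associated with the point $\bar x\in B$. By H\"older's inequality,
\begin{equation}
\label{eq:xi}
  \sum_i\|\xi_{ij}\|_2^2\le R^2b_j^2,\qquad\quad
  \sum_i\|\one_{J_j}\xi_{ij}\|_2^2\le|J_j|^{1-2/p}\le R.
\end{equation}

\textbf{Step 2.} As $r=2$, the map $x\mapsto DT_i(x)$ is linear. By
convexity, the bound in \eqref{eq:gradconst} therefore also holds at
$\bar x$. In view of \eqref{eq:xi} and Cauchy--Schwarz, we may replace $y$
by $\bar x$ in \eqref{eq:start} at the cost of another error $o(1)R$. By
the second bound in \eqref{eq:xi}, the coordinates in $J_1$ and $J_2$
contribute at most $2R^{1/2}$ to the resulting sum. Let $h_{i1},h_{i2}$ be
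the vectors given by Lemma \ref{lem:disj} for the tensor $T_i$ and the
point $\bar x$. Using that lemma and \eqref{eq:xi} once more, and then
Lemma \ref{lem:two}, we obtain
\begin{align*}
  (\E\|X\|^2)^{1/2}
  &\le\sum_i\big(\|\xi_{i1}\|_2\|h_{i1}\|_2+
  \|\xi_{i2}\|_2\|h_{i2}\|_2\big)+o(1)R\\
  &\le\bigg[\sum_i\big\|\big(a_2\|\xi_{i1}\|_2,\,
  a_1\|\xi_{i2}\|_2\big)\big\|_{p/2}^2\bigg]^{1/2}+o(1)R.
\end{align*}

\textbf{Step 3.} Let $\nu:=\min(2,p/2)$. We bound the $\ell_{p/2}$-norm by
the $\ell_\nu$-norm. As $\nu\le 2$, Minkowski's inequality and
\eqref{eq:xi} then show that the main term is at most
$$
  R\,\|(a_2b_1,a_1b_2)\|_\nu\le
  2^{1/\nu-2/p}R\,\|(a_2b_1,a_1b_2)\|_{p/2}.
$$
Finally, Cauchy--Schwarz gives
$$
  (a_2b_1)^{p/2}+(a_1b_2)^{p/2}\le
  (a_1^p+b_1^p)^{1/2}(a_2^p+b_2^p)^{1/2}=1.
$$
Since $2^{1/\nu-2/p}=\max(1,2^{1/2-2/p})$, the proof is complete.
\end{proof}

\begin{rem}
The restriction $p>2\lceil r/2\rceil$ is needed for the upper bounds only
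through \eqref{eq:hl} with $q<2$, and the exponent $\eta$ that our proof
produces tends to zero as $p$ approaches the threshold. For $r=2$, Lemma
\ref{lem:had} shows that linear behavior really does break down there. We
do not know whether the threshold has any significance when $r\ge 3$. The
first case that is not covered by our results is that of tensors of order
three with $p\le 4$.
\end{rem}

\end{document}
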